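\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tm}{\tilde m}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}
\thispagestyle{empty}
\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\vspace*{2cm}
\begin{center}
{\Large\bf An Optimal Bound and a Sign Rule\\[2mm]
for Neutralino Box Effects at $e^+e^-$ Colliders}

\vspace*{3cm}
{\bf Abstract}
\end{center}

\noindent
We find in closed form the largest contribution that neutralino boxes can make to the chiral amplitudes of $e^+e^-\to\mu^+\mu^-$, at every energy up to the pair production threshold. The number of neutralinos, their masses, mixings and CP phases are arbitrary. At $\sqrt s=200$ GeV the effect on the cross section cannot exceed $0.77\%$ if neutralinos and sleptons are beyond reach. For the spectrum with 60 GeV sleptons for which $1.4\%$ has been reported, we show that it is at most $0.31\%$. We also prove that, below the neutralino and chargino thresholds and for $s>2M_W^2$, the complete one-loop supersymmetric correction to each odd Legendre moment of order three or higher is strictly negative. For the third moment we give a minimum size that depends only on the gaugino mass parameters and the slepton masses.

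\clearpage

A superpartner that is too heavy to be produced can still affect fermion pair production through loops. Layssac, Renard and Verzegnassi \cite{LRV} proposed to look in this way for neutralinos of gaugino type. For neutralinos of 100 GeV, sleptons of 60 GeV and $\sqrt s=200$ GeV, they reported that box diagrams raise the muon cross section $\sigma^\mu$ by $1.4\%$, twice the error expected at LEP2. The complete one-loop correction in the MSSM was then computed and explored numerically \cite{HS,BCCRV}. The same boxes were later studied in models of dark matter, where the direct and crossed diagrams of a Majorana fermion were seen to cancel to a large extent \cite{AFHKR}. At zero momentum and for equal masses the cancellation is exact (see e.g.\ \cite{BGPV}).

These studies leave two questions that a scan cannot settle. How large can the box effect be, when the whole parameter space is allowed? And is there a part of it that never cancels? We know of no general answer to the first. The second has an answer at energies far below the new masses. There the third Legendre moment of the angular distribution isolates certain operators of dimension eight \cite{ABMP}, whose signs are fixed by analyticity \cite{AADNR}, so that different heavy states cannot compensate each other \cite{FLZZ,Li}. This expansion does not reach the threshold region, where virtual effects are largest.

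This paper answers both questions with the full energy dependence. We write the amplitude for $e^-(p_1)e^+(p_2)\to\mu^-(p_3)\mu^+(p_4)$ as
\begin{equation}
A=\sum_{X,Y=L,R}\Big(\frac{B_{XY}}{s}+C_{XY}\Big)
[\bar v_2\gamma^\mu P_Xu_1][\bar u_3\gamma_\mu P_Yv_4],
\label{amp}
\end{equation}
where $C_{XY}$ is the box contribution and the Born term is
\begin{equation}
B_{XY}=e^2+(g^2+g'^2)\,g_Xg_Y\,\frac{s}{s-M_Z^2},\qquad
g_L=s_W^2-\tfrac12,\quad g_R=s_W^2 .
\label{born}
\end{equation}
Let $\lambda_X^2$ be the sum over neutralinos of the squared lepton--slepton couplings of chirality $X$. Our first result is that, if all the particles in the box have masses at least $M\geq\sqrt s/2$, then at every angle
\begin{equation}
|C_{XY}|\ \leq\ \frac{\lambda_X^2\lambda_Y^2}{16\pi^2s}\,(1-\phi\cot\phi),
\qquad \phi=\arcsin\frac{\sqrt s}{2M}.
\label{main}
\end{equation}
The function of $\phi$ is \underline{optimal} at every energy. Our second result is that the supersymmetric shift of $\langle P_n(\cos\theta)\rangle$, $n=3,5,\dots$, is \underline{negative} for any spectrum, from $s=2M_W^2$ up to the neutralino and chargino thresholds. Its minimum size for $n=3$ is given in eq.(\ref{floor}).

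Some remarks on assumptions and methods come first. We work at one loop with conserved R-parity. We neglect the lepton masses and Yukawa couplings, flavour and left--right slepton mixing, and the $Z$ width. The boxes are then finite and contain no gauge propagator. Both results come from a spectral representation in the momentum transfer, which is positive as a quadratic form in the couplings. Such positivity is expected from unitarity in the crossed channels \cite{Martin}, and related properties of single scalar integrals are known \cite{HR}. We prove what we need directly, using Wick's rotation of the relative energy \cite{Wick} and a rescaling of Feynman parameters of the kind used in \cite{tHV}. All numbers quoted follow from the formulae in the text.

In two-component notation \cite{DHM}, with Majorana masses $m_i>0$, the interaction is
\begin{equation}
{\cal L}=-\sum_{\ell=e,\mu}\sum_i\big[a_i\,\tilde\ell_L^*(\chi_i\ell)
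+b_i\,\tilde\ell_R(\chi_i\ell^c)\big]+{\rm h.c.},
\end{equation}
so that $\lambda_L^2=\sum|a_i|^2$ and $\lambda_R^2=\sum|b_i|^2$. For gauginos $a_i=-(gN_{i2}^*+g'N_{i1}^*)/\sqrt2$ and $b_i=\sqrt2g'N_{i1}^*$, with $N$ unitary of any size. This gives the values of $\lambda_X^2$ in Table 1. A Dirac fermion is the special case of two degenerate states whose couplings differ by a factor $i$.

We set $E=\sqrt s/2$, $c=\cos\theta$, $t=-s(1-c)/2$ and $u=-s(1+c)/2$. The masses of the selectron and smuon in a given box are $\tm_e$ and $\tm_\mu$. Two integrals occur,
\begin{equation}
D_{ij}(t)=\int\frac{d^3x}{\Delta^2},\qquad
K_{ij}(t)=\int d^3x\,\Big(\frac1\Delta+\frac{s\,x_1x_3}{\Delta^2}\Big),
\label{DK}
\end{equation}
taken over $x_k\geq0$, $x_1+x_2+x_3+x_4=1$, with
\begin{equation}
\Delta=x_1m_i^2+x_3m_j^2+x_2\tm_e^2+x_4\tm_\mu^2-s\,x_1x_3-t\,x_2x_4 .
\label{Delta}
\end{equation}

The diagrams are known \cite{HS}, but their signs matter here and we derive them. In the direct $LL$ box, $\chi_i$ joins $e^-$ to $\mu^-$ with momentum $q$, and $\chi_j$ carries $q-p_1-p_2$. After the shift $q=l+x_2p_1+x_3(p_1+p_2)+x_4p_3$, the Dirac equation reduces the numerator to
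\[
[\bar u_3(\sla l+x_3\sla p_2)P_Lu_1]\,[\bar v_2(\sla l-x_1\sla p_1)P_Lv_4].
\]
If $J$ is the $LL$ spinor structure of eq.(\ref{amp}), massless spinors obey
\[
[\bar u_3\gamma^\mu P_Lu_1][\bar v_2\gamma_\mu P_Lv_4]=-J,\qquad
[\bar u_3\sla p_2P_Lu_1][\bar v_2\sla p_1P_Lv_4]=-\frac s2J .
\]
Under $(i/16\pi^2)\int d^3x$, the loop integration replaces $l^\mu l^\nu$ by $-g^{\mu\nu}/2\Delta$ and $1$ by $1/\Delta^2$. With the minus sign from the order of the fermions, the diagram adds $-|a_i|^2|a_j|^2K_{ij}(t)/32\pi^2$ to $C_{LL}$.

In the crossed box only the masses survive in the numerator. It gives the operator $(e\mu)(e\mu)^\dagger=\frac12(e^\dagger\bar\sigma^\nu e)(\mu^\dagger\bar\sigma_\nu\mu)$ with coefficient $a_i^2a_j^{*2}m_im_jD_{ij}(u)/16\pi^2$. Replacing one lepton field $\ell$ by $\ell^c$ reverses the sign of its current and exchanges $t$ and $u$. In terms of the quadratic forms
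\begin{equation}
\cK[z](t)=\sum_{ij}z_iz_j^*K_{ij}(t),\qquad
\cD[z](t)=\sum_{ij}z_iz_j^*\,m_im_jD_{ij}(t),
\label{forms}
\end{equation}
we therefore have
\begin{align}
32\pi^2C_{LL}&=\cD[aa](u)-\cK[aa^*](t),\nonumber\\
32\pi^2C_{RR}&=\cD[bb](u)-\cK[bb^*](t),\label{C}\\
32\pi^2C_{LR,RL}&=\cK[ab^*](u)-\cD[ab](t).\nonumber
\end{align}
Here $ab$ is the vector with components $a_ib_i$, and each amplitude contains its own pair of slepton masses.

Three checks can be made. For equal masses $M$ and zero momenta, $K=M^2D=1/6M^2$, which is the known Majorana zero. At $s=4m_i^2$ the singular region is $x_1=x_3=\frac12$, where $sx_1x_3=m_i^2$. The square root cusps of $K_{ii}$ and $m_i^2D_{ii}$ thus cancel, as they must because two identical neutralinos are produced in a P wave \cite{CKMZ}. Finally, for $\tm_e=\tm_\mu$ the forward absorptive part of the direct box is a sum of squared production amplitudes. Below threshold this box must then have the sign of a heavy vector exchange, $1/(s-M_V^2)<0$, and it does.

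We now establish the positivity property. Suppose that all $m_i>E$. The inequalities derived from it extend to $m_i=E$ by continuity. In the c.m. frame, give the neutralinos the momenta $q=(E+k^0,\vec k)$ and $(E-k^0,-\vec k)$. The sleptons then carry $(k^0,\vec k-\vec p_1)$ and $(k^0,\vec k-\vec p_3)$. Since $m_i>E$, the rotation $k^0=ik_4$ crosses no pole. After it the two neutralino propagators are $f_i$ and $f_j^*$, where
\[
f_i=\frac{1}{m_i^2+k^2-(E+ik_4)^2},\qquad k=|\vec k| .
\]
A Feynman parameter $\beta$ combines the two slepton propagators into $(Z-2\vec k\cdot\vec P)^{-2}$. With $\bar\beta=1-\beta$,
\[
Z=k_4^2+k^2+E^2+\tm_\beta^2,\qquad
\tm_\beta^2=\beta\tm_e^2+\bar\beta\tm_\mu^2,\qquad
\vec P=\beta\vec p_1+\bar\beta\vec p_3 .
\]
The average over the direction of $\vec k$ is $1/(Z^2-4k^2\vec P^2)$, and $\vec P^2=E^2+\beta\bar\beta t$. Hence
\begin{equation}
D_{ij}(t)=\frac4\pi\int_0^1d\beta\int_{-\infty}^\infty dk_4\int_0^\infty
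\frac{k^2dk\ f_if_j^*}{Z^2-4k^2E^2-4k^2\beta\bar\beta\,t}\,,
\label{wick}
\end{equation}
where $Z>2kE$.

Let $D^{(\xi)}_{ij}$ be the same integral with all four squared masses increased by $\xi$, so that $\Delta$ becomes $\Delta+\xi$. Treating $m_i^2$ and $m_j^2$ as independent in eq.(\ref{DK}), one finds
\begin{equation}
K_{ij}=\int_0^\infty d\xi\,
\Big(1+s\,\xi\,\frac{\partial^2}{\partial m_i^2\,\partial m_j^2}\Big)D^{(\xi)}_{ij}.
\label{shift}
\end{equation}
The numerator of eq.(\ref{wick}) thus becomes $|\sum z_im_if_i|^2$ in $\cD[z]$, and $|\sum z_if_i|^2+s\xi|\sum z_if_i^2|^2$ in $\cK[z]$. For every complex $z$, both forms are therefore of the type
\begin{equation}
F(t)=\int_{t'>0}\frac{d\rho(t')}{t'-t},\qquad d\rho\geq0 .
\label{spec}
\end{equation}
In particular, the matrices $K_{ij}$, $D_{ij}$ and all their $t$ derivatives are positive semidefinite for $t\leq0$. All four amplitudes in eq.(\ref{C}) have the same structure,
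\begin{equation}
32\pi^2C_{XY}=U_{XY}(u)-T_{XY}(t),
\label{UT}
\end{equation}
with $U$ and $T$ of the type (\ref{spec}).

We can now prove eq.(\ref{main}). The vectors in eq.(\ref{C}) obey $\sum|z_i|\leq\lambda_X\lambda_Y$, and a positive semidefinite matrix has its largest entry on the diagonal. It follows that
\begin{equation}
0\leq\cK[z]\leq\lambda_X^2\lambda_Y^2\max_iK_{ii},\qquad
0\leq\cD[z]\leq\lambda_X^2\lambda_Y^2\max_i\,m_i^2D_{ii}.
\label{CS}
\end{equation}
Call $K_M$ and $D_M$ the integrals with all four masses equal to $M$. The integrand of $K$ decreases with $\Delta$, so $K_{ii}(t)\leq K_M(0)$.

For $m_i^2D_{ii}$ the prefactor grows with the mass, and one more step is needed. Put $(x_1,x_3,x_2,x_4)=(\alpha y,\bar\alpha y,\beta,\bar\beta)/(1+y)$, with $\bar\alpha=1-\alpha$. Then $d^3x=y\,dy\,d\alpha\,d\beta/(1+y)^4$ and
\begin{equation}
(1+y)^2\Delta=W\equiv(m_i^2-s\alpha\bar\alpha)y^2+(m_i^2+\tm_\beta^2)y
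+\tm_\beta^2-t\beta\bar\beta .
\label{W}
\end{equation}
The rescaling $y\to y/m_i$ absorbs the prefactor:
\begin{equation}
m_i^2D_{ii}(t)=\int_0^1\! d\alpha\int_0^1\! d\beta\int_0^\infty\!
\frac{y\,dy}{\Big[\big(1-\frac{s\alpha\bar\alpha}{m_i^2}\big)y^2
+\big(m_i+\frac{\tm_\beta^2}{m_i}\big)y+\tm_\beta^2-t\beta\bar\beta\Big]^2}.
\label{resc}
\end{equation}
The three coefficients in the bracket are at least $1-s\alpha\bar\alpha/M^2\geq0$, $2M$ and $M^2$. These minima are reached together when all masses equal $M$ and $t=0$. Hence $m_i^2D_{ii}(t)\leq M^2D_M(0)$. The same steps bound the $t$ derivatives of $\cK$ and $\cD$ by $\lambda_X^2\lambda_Y^2K_M'(0)$ and $\lambda_X^2\lambda_Y^2M^2D_M'(0)$.

The two maxima coincide. Indeed, for equal masses eq.(\ref{DK}) reads
\begin{equation}
K_M(t)=\int d^3x\,\frac{M^2-t\,x_2x_4}{\Delta^2},
\label{equal}
\end{equation}
so that $K_M(0)=M^2D_M(0)$. Expanding in $s$, with $\int d^3x\,(x_1x_3)^n=n!^2/(2n+3)!$, we get
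\begin{equation}
sK_M(0)=2\sum_{n\geq0}\frac{4^nn!^2\,(2n+2)}{(2n+3)!}\,\sin^{2n+2}\phi
=2\,(1-\phi\cot\phi).
\label{series}
\end{equation}
The last equality is the series $\phi/(\sin\phi\cos\phi)=\sum4^nn!^2\sin^{2n}\phi/(2n+1)!$ multiplied by $1-\sin^2\phi$. Thus $U_{XY}$ and $T_{XY}$ both lie between $0$ and $2\lambda_X^2\lambda_Y^2(1-\phi\cot\phi)/s$. Their difference obeys eq.(\ref{main}), which completes the proof.

Equality holds in $C_{LL}$ and $C_{RR}$ at $\theta=0$ for Dirac gauginos degenerate with the sleptons, since then $\cD=0$. The MSSM itself comes close. With heavy higgsinos and $M_1=-M_2=M$ one has $\cD[aa]=\lambda_L^4\cos^22\theta_W\,M^2D_M$ for sleptons of mass $M$. The forward $LL$ amplitude then exceeds a fraction $\sin^22\theta_W=0.71$ of the bound. The proof did not use the equality of the initial and final couplings. Eq.(\ref{main}) therefore holds for light quark pairs too, with $\lambda_Y$ built from the quark--squark couplings.

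We turn to the observables. The angular distribution is
\begin{equation}
\frac{d\sigma^\mu}{dc}=\frac{1}{128\pi s}\sum_{XY}(1\pm c)^2\,|B_{XY}+sC_{XY}|^2,
\label{dsig}
\end{equation}
with the upper sign for $X=Y$. By eq.(\ref{born}) all four $B_{XY}$ are positive when $s>2c_W^2M_Z^2=2M_W^2$, which we assume from now on. Define $S=\sum B_{XY}^2$ and $\langle f\rangle_\pm=\frac38\int(1\pm c)^2f\,dc$. At one loop
\begin{equation}
\frac{\delta\sigma^\mu}{\sigma^\mu}=\frac{2s}{S}\sum_{XY}B_{XY}\langle C_{XY}\rangle_\pm,
\qquad
\Big|\frac{\delta\sigma^\mu}{\sigma^\mu}\Big|\leq
\frac{1-\phi\cot\phi}{8\pi^2S}\sum_{XY}B_{XY}\lambda_X^2\lambda_Y^2 .
\label{sigma}
\end{equation}
For $\delta A_{FB}$ the average contains the extra factor ${\rm sign}\,c-A_{FB}$. Each term of the bound is then multiplied by $1\mp\frac34A_{FB}$.

We use $e^2=4\pi/128$, $s_W^2=0.231$ and $M_Z=91.19$ GeV. At $\sqrt s=200$ GeV one has $B_{LL}=0.1487$, $B_{RR}=0.1354$, $B_{LR}=0.0548$ and $S=0.04645$, so that
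\begin{equation}
|\delta\sigma^\mu/\sigma^\mu|\leq0.77\%\times(1-\phi\cot\phi),\qquad
|\delta A_{FB}|\leq0.0063\times(1-\phi\cot\phi).
\label{num}
\end{equation}
The last factor equals 1 at threshold and falls like $s/12M^2$. At 240 GeV the coefficient for $\sigma^\mu$ is $0.78\%$. There a luminosity of 10 ab$^{-1}$ gives $2\times10^7$ muon pairs, with a relative statistical error of $2.2\times10^{-4}$. For $M=300$ GeV the bound is $4.5\times10^{-4}$. Heavier spectra cannot produce a neutralino box effect of more than two standard deviations, whatever their mixings and phases.

The spectrum of ref.\cite{LRV} has sleptons lighter than $E$ and needs its own estimate. Take pure gauginos of mass $E$ and sleptons of common mass $m\leq E$, in units $E=1$. Eqs.(\ref{C}) and (\ref{sigma}) give
\begin{equation}
\frac{\delta\sigma^\mu}{\sigma^\mu}=\kappa\,
\big[\epsilon\langle D(u)\rangle_+-\langle K(t)\rangle_+\big],\qquad
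\kappa=\frac{B_{LL}\lambda_L^4+B_{RR}\lambda_R^4-2B_{LR}\,g'^4}{4\pi^2S}.
\label{deg}
\end{equation}
Here $\epsilon=1$ for Majorana gauginos with $M_1=M_2$, as in \cite{LRV}, and $\epsilon=0$ for Dirac gauginos. At 200 GeV, $\kappa=1.003\%$.

In eq.(\ref{W}) put $r=|1-2\alpha|y$ and $\tau=-t\beta\bar\beta$, so that $W=r^2+(1+m^2)y+m^2+\tau$. Then $D$ and $K$ are the averages over $\beta$ of
\begin{align}
\hat D(\tau)&=\int_0^\infty\! dr\int_r^\infty\frac{dy}{W^2}
=\frac1{1+m^2}\int_0^\infty\frac{dr}{(r+1)(r+m^2)+\tau},\label{Dhat}\\
\hat K(\tau)&=\int_0^\infty\! dr\int_r^\infty\frac{dy}{W^2}
\Big[\frac{y+m^2}{1+y}+\frac{\tau}{(1+y)^2}\Big].\label{Khat}
\end{align}
By eq.(\ref{DK}), $\hat K$ decreases with $\tau$. At $\tau=0$ the bracket is at most 1, so $\hat K(\tau)\leq\hat D(0)$. The bracket is also at least $(r+m^2)/(1+r)$, and replacing it by this value gives a lower bound $\hat K_-(\tau)$. With $\omega^2=\tau-(1-m^2)^2/4$, the integrals are elementary:
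\begin{align}
\hat D(\tau)&=\frac{1}{(1+m^2)\,\omega}\arctan\frac{2\omega}{1+m^2},\qquad
\hat D(0)=\frac{\ln(1/m^2)}{1-m^4},\nonumber\\
\hat K_-(\tau)&=\Big[1-\frac{(1-m^2)^2}{2\tau}\Big]\hat D(\tau)
-\frac{1-m^2}{1+m^2}\,\frac{\ln(m^2+\tau)}{2\tau}.
\end{align}
Their integral forms show that $\hat D$ and $\hat K_-$ are convex. In the averages over $\beta$ and $c$, $\tau$ lies in $[0,1]$. Its mean is $\frac16$ for the argument $t$ and $\frac12$ for the argument $u$. Therefore
\begin{equation}
\hat D(\tfrac12)\leq\langle D(u)\rangle_+\leq\tfrac12[\hat D(0)+\hat D(1)],\qquad
\hat K_-(\tfrac16)\leq\langle K(t)\rangle_+\leq\hat D(0).
\label{convex}
\end{equation}

For $m=0.6$ one finds $\hat D(0)=1.174$, $\hat D(\frac12)=0.872$, $\hat D(1)=0.736$ and $\hat K_-(\frac16)=0.668$. For the spectrum of ref.\cite{LRV} we conclude that
\begin{equation}
-0.31\%<\delta\sigma^\mu/\sigma^\mu<0.29\% .
\label{bench}
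\end{equation}
This is less than a quarter of the reported effect and less than half of the error expected at LEP2. Our couplings agree with those of \cite{LRV}. That paper uses one loop function for all four chiralities, whereas in eq.(\ref{C}) the mixed chiralities have the opposite sign and $t\leftrightarrow u$. The function is not displayed there, so we cannot trace the difference further.

Eq.(\ref{convex}) also shows how little is lost in eq.(\ref{num}). For $\epsilon=0$ and $m=1$ we have $\hat K_-(\frac16)=0.475$, so $\delta\sigma^\mu/\sigma^\mu<-0.47\%$. The largest effect on $\sigma^\mu$ at 200 GeV, over all neutralino sectors without direct production, thus has a size between $0.47\%$ and $0.77\%$.

The chargino box is covered by the same formulae. Charge conservation allows only the direct $LL$ diagram, with sneutrinos as scalars and couplings $gV_{i1}$, where $V$ is unitary. It has the form (\ref{UT}) with $U=0$ and $\lambda^2=g^2$. Below threshold it therefore \underline{lowers} $d\sigma^\mu/dc$ at every angle and for every spectrum. This is opposite to the sign reported in \cite{LRV,BCCRV}, and it is confirmed by the third check above. At 200 GeV, with all masses at least $M\geq E$, the decrease of $\sigma^\mu$ is at most $0.74\%\times(1-\phi\cot\phi)$. A pure wino degenerate with the sneutrinos saturates eq.(\ref{main}) in the forward direction. For a 100 GeV wino and 60 GeV sneutrinos, eq.(\ref{convex}) places the decrease between $0.97\%$ and $1.72\%$.

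We come to the second result. From here on the neutralino and chargino masses are at least $E$, while the slepton masses are arbitrary. Consider
\[
\langle P_n\rangle=\frac1{\sigma^\mu}\int_{-1}^1P_n(c)\,\frac{d\sigma^\mu}{dc}\,dc,
\qquad n=3,5,\dots
\]
The Born distribution is quadratic in $c$, so these moments vanish at tree level. For massless leptons, self-energies, vertices and changes of input parameters only shift the $B_{XY}$ by functions of $s$, and do not contribute. Boxes with Higgs bosons vanish with the Yukawa couplings. The \underline{complete} one-loop difference $\delta\langle P_n\rangle$ between the MSSM and the Standard Model thus comes from the neutralino and chargino boxes.

Insert eq.(\ref{spec}) in eq.(\ref{UT}) and set $\zeta=1+2t'/s>1$. The denominators of $T$ and $U$ become $\frac s2(\zeta-c)$ and $\frac s2(\zeta+c)$. The quotient $[(1\pm c)^2-(1\pm\zeta)^2]/(\zeta-c)$ is linear in $c$, and hence orthogonal to $P_n$. Neumann's formula then gives, as in the Froissart--Gribov projection,
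\[
\int_{-1}^1\frac{(1\pm c)^2P_n(c)}{\zeta-c}\,dc=2(\zeta\pm1)^2Q_n(\zeta),
\]
where $Q_n(\zeta)>0$ is the Legendre function of the second kind. For odd $n$, the substitution $c\to-c$ in the $U$ term supplies a minus sign. The two diagrams, which tend to cancel in $\sigma^\mu$, now add:
\begin{equation}
\delta\langle P_n\rangle=-\frac{3}{32\pi^2S}\sum_{XY}B_{XY}
\int Q_n(\zeta)\Big[(\zeta\pm1)^2d\rho^{\,T}_{XY}+(\zeta\mp1)^2d\rho^{\,U}_{XY}\Big]<0 .
\label{sign}
\end{equation}
The inequality is strict because $\cK[aa^*]>0$ by eq.(\ref{DK}). No cancellation is possible between diagrams, chiralities or mass eigenstates.

We may therefore keep only some terms and obtain a minimum size. We keep the three direct boxes listed in Table 1. For each of them $T=\lambda^4\sum w_iw_jK_{ij}$, where the $w_i\geq0$ are the squared couplings normalized to $\sum w_i=1$. Rodrigues' formula and the positivity of all derivatives of $T$ give
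\begin{align}
\int_{-1}^1P_3\,(1+c)^2\,T\,dc
&=\frac1{48}\int_{-1}^1(1-c^2)^3\,\frac{d^3}{dc^3}\big[(1+c)^2T\big]\,dc
\ \geq\ \frac18\int_{-1}^1(1-c^2)^3\,\frac{dT}{dc}\,dc\nonumber\\
&\geq\frac{s\lambda^4}{16}\sum_{ij}w_iw_j\int_{-1}^1(1-c^2)^3dc\int d^3x\,
\frac{x_2x_4}{\Delta^2}.
\label{rod}
\end{align}
The weight $w_iw_j(1-c^2)^3x_2x_4$ has total mass $\frac{32}{35}\cdot\frac1{120}$. With this weight $x_1$ and $x_3$ have mean $\frac16$, and $x_2$ and $x_4$ have mean $\frac13$. The means of $x_1x_3$, $x_2x_4$ and $t$ are $\frac1{42}$, $\frac2{21}$ and $-\frac s2$. The mean of $\Delta$ is thus
\[
\bar\Delta=\frac13\Big(\bar m^2+\tm_e^2+\tm_\mu^2+\frac s{14}\Big),\qquad
\bar m^2=\sum_iw_im_i^2 .
\]
By Jensen's inequality, the last member of eq.(\ref{rod}) is at least $s\lambda^4/(2100\,\bar\Delta^2)$. Eq.(\ref{dsig}) then gives
\begin{equation}
-\delta\langle P_3\rangle\ \geq\ \frac{9}{89600\,\pi^2S}\sum_{\rm Table\ 1}
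B\,\lambda^4\Big(\frac{s}{\bar m^2+\tm_e^2+\tm_\mu^2+s/14}\Big)^2 .
\label{floor}
\end{equation}

No diagonalization is needed to use this formula. By unitarity of the mixing matrices, $\bar m^2$ is the squared norm of the mass matrix applied to the gaugino that couples to the lepton. For the three rows of Table 1 this gaugino is $c_W\tilde W^3+s_W\tilde B$, $\tilde B$ and $\tilde W^\pm$. The resulting bound is independent of the higgsino mass, of the ratio of Higgs vacuum values and of all CP phases.

The numerical constant in eq.(\ref{floor}) cannot be increased. For a Dirac fermion of one chiral coupling, degenerate with its scalars, every step becomes an equality as $s/M^2\to0$. For a Majorana fermion in the same limit, eq.(\ref{equal}) gives $32\pi^2C_{XX}\simeq\lambda^4(2u-t)/120M^4$. The leading effect on $\sigma^\mu$ has cancelled, but the third moment is three times the Dirac one.

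When the sleptons too are heavier than $E$, the moment has an upper bound as well. Heine's integral gives
\[
Q_3(\zeta)=\int_0^\infty\frac{d\eta}{(\zeta+\sqrt{\zeta^2-1}\cosh\eta)^4}
\leq\frac1{(\zeta^2-1)^2}\int_0^\infty\frac{d\eta}{(1+\cosh\eta)^4}
=\frac{2}{35\,(\zeta^2-1)^2}.
\]
Hence $|\int P_3(1\pm c)^2F\,dc|\leq\frac{2s}{35}F'(0)$ for any $F$ of the type (\ref{spec}). Eq.(\ref{equal}), and eq.(\ref{Dhat}) at $m=1$, give $K_E'(0)\leq E^2D_E'(0)=1/36E^4$. The bound on derivatives stated after eq.(\ref{resc}) then yields
\begin{equation}
-\delta\langle P_3\rangle\leq\frac1{840\,\pi^2S}
\Big(\sum_{XY}B_{XY}\lambda_X^2\lambda_Y^2+\tfrac12B_{LL}\,g^4\Big).
\label{ceil}
\end{equation}

At 240 GeV the right-hand side is $1.1\times10^{-4}$. The Born value $\langle P_3^2\rangle=17/105$ implies a statistical error of $0.9\times10^{-4}$ for $2\times10^7$ events. With couplings of gauge strength, the moment is therefore too small to be established with such a sample. The proofs hold for any couplings, however, and so apply to lepton portal dark matter \cite{BB}. Consider a fermion coupled with strength $\lambda$ to $e_R$ and $\mu_R$, with all three new masses at 150 GeV. Eq.(\ref{floor}) gives at least $1.9\times10^{-5}\lambda^4$, whether the fermion is Dirac or Majorana. This exceeds twice the statistical error for $\lambda\geq1.8$. A measurement would also need the Standard Model value of the moment to the same accuracy, and two-loop terms need not obey the sign rule.

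In conclusion, the box amplitude of an arbitrary neutralino sector below threshold is limited by the single function $1-\phi\cot\phi$, and this limit is attained. The effect on the muon cross section at LEP2 was thus at most of the size of the expected error when no particle in the box could be produced. It is smaller still for the spectrum originally proposed. The cancellation responsible for this does not occur in the odd angular moments, where the whole one-loop supersymmetric correction has a fixed sign and a calculable minimum. Two problems remain open. One is the exact maximum for the unpolarized cross section, which we have located within a factor of about $1.6$. The other is the case of a neutralino lighter than $\sqrt s/2$, where the rotation leading to eq.(\ref{wick}) crosses poles.

\newpage
\begin{center}
{\bf Table 1: The three direct boxes of eq.(\ref{floor}) in the MSSM.}

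\vspace{0.6cm}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|}\hline
fermions & scalars & $B$ & $\lambda^2$ & $\bar m^2$\\ \hline
$\chi^0$ & $\tilde e_L,\ \tilde\mu_L$ & $B_{LL}$ & $\lambda_L^2=\frac12(g^2+g'^2)$ &
$c_W^2|M_2|^2+s_W^2|M_1|^2+M_Z^2\cos^22\theta_W$\\
$\chi^0$ & $\tilde e_R,\ \tilde\mu_R$ & $B_{RR}$ & $\lambda_R^2=2g'^2$ &
$|M_1|^2+s_W^2M_Z^2$\\
$\chi^\pm$ & $\tilde\nu_e,\ \tilde\nu_\mu$ & $B_{LL}$ & $g^2$ &
at most $|M_2|^2+2M_W^2$\\ \hline
\end{tabular}
\end{center}

\vspace{1cm}
\end{document}
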